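\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\YE}{Y_{\E}^{\phi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nord}{\mbox{\scriptsize ${\circ\atop\circ}$}}
\DeclareMathOperator{\Hom}{Hom}

\title[The generalized commutator formula]{A short proof of the generalized
commutator formula for $\phi$-coordinated quasi modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
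\subjclass[2020]{Primary 17B69}
\keywords{Nonlocal vertex algebra, $\phi$-coordinated quasi module,
commutator formula, lattice vertex algebra}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the generalized commutator formula
of Jing, Kong, Li and Tan, in its full generality. We extend the substitution
$x_i=\phi(x,z_i)$ to a linear map which takes the hypothesis of the formula to
its conclusion. No associativity is used. We also recover their general
constructions of weak quantum vertex algebras and equivariant modules, and we
obtain their modules for lattice vertex algebras directly from an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to produce a vertex algebra is to let a set of vertex operators
on a vector space $W$ generate one. To apply this method to quantum affine
algebras, Li \cite{Li2} introduced an operation $\YE$ on vertex operators,
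which expands a product $a(x_1)b(x)$ along $x_1=\phi(x,z)$ for an associate
$\phi$ of the additive formal group. He showed that a quasi-compatible set
generates a nonlocal vertex algebra $V$ under this operation, with $W$ as a
$\phi$-coordinated quasi module.

To identify $V$, one has to convert relations among operators on $W$ into
relations among their adjoint operators on $V$. Jing, Kong, Li and Tan did
this in their generalized commutator formula \cite[Theorem 2.19]{JKLT}.
They also constructed weak quantum vertex algebras, equivariant
$\phi$-coordinated quasi modules, and examples of such modules for lattice
vertex algebras \cite[Theorems 2.23, 3.11, 4.16]{JKLT}. The case of ordinary
vertex algebras was developed in \cite{CLTW}, which relies on \cite{JKLT} for
the passage from $W$ to $V$. For the opposite passage with $\phi(x,z)=xe^z$,
see \cite{K}.

The main purpose of this paper is to simplify the proof of the commutator
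formula. In \cite{JKLT} the formula is reduced to a relation without delta
functions (Proposition 2.18 there). That relation is first obtained up to a
scalar factor. Cancelling the factor requires a truncation result
(Lemmas 2.15--2.17 there), whose proof uses the weak associativity of $V$ and
hence Li's theorem.

We avoid the reduction, the truncation result and associativity, as follows.
Multiply the given relation on the right by $\theta(x)\in V$, and clear only
the poles between $x$ and $x_1,x_2$. Every term is then built from fractions
with denominators in $x_1,x_2$ alone, expanded in one of two orders. The
substitution $x_i=\phi(x,z_i)$ makes sense for each order separately. A series
that arises from both orders has all its exponents bounded below, so the two
substitutions agree on it. They therefore define one linear map, and the
commutator formula results from applying this map to the relation.

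Two elementary ingredients are taken from earlier work and are proved again
here. Lemma \ref{scalar} condenses computations from \cite[Lemma 2.5 and the
proof of Theorem 2.23]{JKLT}. Lemma \ref{triple} is a form of
\cite[Lemma 4.7]{Li2}, with Li's argument.

We then treat the other three theorems mentioned above. For the two general
constructions we follow the approach of \cite{JKLT}, and quote one result each
from \cite{Li2} and \cite{LTW}. For lattice vertex algebras we write down all
the vertex operators and check the module axiom directly, which dispenses with
the algebra $A(L)$ and the universal property of $V_L$ used in \cite{JKLT}.
The generating functions and the quadratic correction in this argument are
adapted from the construction of twisted modules in
\cite[Chapters 8 and 9]{FLM} and \cite{DL}. For $\phi=x+z$ and $\phi=xe^z$,
equivariant modules are related to twisted modules by a change of coordinates
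\cite{Li1,CTY}. We do not use these correspondences.

Sections 2.1 and 2.2 contain the whole proof of the commutator formula, and
Section 2.3 applies it to weak quantum vertex algebras. Section 3 deals with
equivariance and Section 4 with lattices. Numbered references to \cite{JKLT}
are to its arXiv version.

\section{The generalized commutator formula}

The main result of this section, and of the paper, is Theorem \ref{main}.

\subsection{Associates and substitution}

Put $K=\C((x))$ and fix a nonzero $p(x)\in K$. Set
\[
D=p(x)\partial_x,\qquad D_i=p(x_i)\partial_{x_i},\qquad
\phi(x,z)=e^{zD}x\in K[[z]].
\]
Then $\partial_z\phi(x,z)=p(\phi(x,z))$ and $\phi(\phi(x,z),y)=\phi(x,z+y)$.
These series $\phi$ are the associates other than $x$ \cite{Li2}.

For a vector space $U$, let $U((x_1,\dots,x_n))$ be the space of series in
which the exponents of all variables are bounded below.
For $B\in U((x_1,x_2,x))$ put
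\[
B^\phi=B(\phi(x,z_1),\phi(x,z_2),x)
=\big(e^{z_1D_1+z_2D_2}B\big)\big|_{x_1=x_2=x}\in U((x))[[z_1,z_2]].
\]
Substitution in any other number of variables is defined in the same way.
It can be performed one variable at a time, commutes with linear maps of $U$,
and respects products with scalar series. Also
$(D_2B)^\phi=\partial_{z_2}B^\phi$.

Let $F=\C_*((x_1,x_2))$ be the fraction field of $\C((x_1,x_2))$. Write
$\iota_{12}$ and $\iota_{21}$ for its embeddings into $\C((x_1))((x_2))$ and
$\C((x_2))((x_1))$. The same symbols denote the embeddings of
$K[[z_1,z_2]][(z_1-z_2)^{-1}]$ into $K((z_1))((z_2))$ and $K((z_2))((z_1))$.
For $c\in\C^\times$ and $n\ge0$, the fraction
$d_{c,n}=\frac1{n!}D_2^n\frac{p(x_1)}{x_1-cx_2}$ satisfies
\begin{equation}\label{delta-x}
(\iota_{12}-\iota_{21})d_{c,n}
=\frac1{n!}D_2^n\,p(x_1)x_1^{-1}\delta\Big(\frac{cx_2}{x_1}\Big).
\end{equation}

\begin{lem}\label{scalar}
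If $0\ne q\in\C((x_1,x_2))$, then $q^\phi$ is a power of $z_1-z_2$ times a unit
of $K[[z_1,z_2]]$. Hence $q(\phi(x,z),x)\neq0$, and $q\mapsto q^\phi$ extends
to a ring homomorphism $F\to K[[z_1,z_2]][(z_1-z_2)^{-1}]$. Moreover,
\begin{equation}\label{delta-z}
(\iota_{12}-\iota_{21})d_{c,n}^{\,\phi}
=\delta_{c,1}\frac1{n!}\partial_{z_2}^n z_1^{-1}\delta\Big(\frac{z_2}{z_1}\Big).
\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{P}
\phi(x,z_1)-\phi(x,z_2)=(z_1-z_2)P(z_1,z_2),\qquad P(z,z)=p(\phi(x,z)),
\end{equation}
where $P\in K[[z_1,z_2]]$ is a unit because $P(0,0)=p(x)$. Write
$q=(x_1-x_2)^kq_0$ with $q_0\in\C((x_1,x_2))$ and $q_0(x,x)\ne0$. The constant
term of $q_0^\phi$ is $q_0(x,x)$, so $q_0^\phi$ is a unit as well. This proves
the first assertion.

Since substitution turns $D_2$ into $\partial_{z_2}$, it suffices to prove
\eqref{delta-z} for $n=0$. If $c\ne1$, then $d_{c,0}^{\,\phi}$ is a power
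series. If $c=1$, the power series
$(z_1-z_2)d_{1,0}^{\,\phi}=p(\phi(x,z_1))/P(z_1,z_2)$ equals $1$ at $z_2=z_1$,
so $d_{1,0}^{\,\phi}-(z_1-z_2)^{-1}$ is a power series. Finally,
$\iota_{12}-\iota_{21}$ vanishes on power series.
\end{proof}

\subsection{Substitution in products of vertex operators}

Fix a vector space $W$, and let $\E(W)=\Hom(W,W((x)))$, a vector space over
$K$. Call an operator-valued series in $x_1,\dots,x_n$ \emph{regular} if it
lies in $\Hom(W,W((x_1,\dots,x_n)))$. A sequence $a_1,\dots,a_n$ in $\E(W)$ is
\emph{quasi-compatible} if
\begin{equation}\label{qc}
\Big(\prod_{i<j}f(x_i,x_j)\Big)a_1(x_1)\cdots a_n(x_n)
\end{equation}
is regular for some nonzero $f\in\C[[x_1,x_2]]$. A subset is quasi-compatible
if all its finite sequences are.

Suppose that $A\in\Hom(W,W((x_1))((x)))$ and that $qA$ is regular for some
nonzero $q\in\C((x_1,x))$. Put
\[
\pi_z(A)=q(\phi(x,z),x)^{-1}\,(qA)|_{x_1=\phi(x,z)}\in\E(W)((z)).
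\]
Comparing two choices $q,q'$ with $qq'$ shows that $\pi_z$ is well defined and
additive, and that $\pi_z(gA)=g(\phi(x,z),x)\pi_z(A)$ for $g\in\C((x_1,x))$.
Li's operation on a quasi-compatible pair is
\[
\YE(a,z)b=\sum_{n\in\Z}a_n^\phi b\,z^{-n-1}=\pi_z\big(a(x_1)b(x)\big).
\]
A \emph{nonlocal vertex subalgebra of $\E(W)$} is a quasi-compatible subspace
which contains $1_W$ and is closed under all the products $a_n^\phi b$.

For $(i,j)=(1,2)$ or $(2,1)$, let $\M_{ij}$ be the space of all
\[
A\in\Hom\big(W,W((x_i))((x_j))((x))\big)
\]
such that $qA$ is regular for some nonzero $q\in\C((x_1,x_2))$. It is important
that $q$ does not involve $x$. We form $\M_{12}+\M_{21}$ inside the space of
all operator-valued formal series in $x_1,x_2,x$.

\begin{lem}\label{glue}
There is a linear map
$\Phi:\M_{12}+\M_{21}\to\E(W)[[z_1^{\pm1},z_2^{\pm1}]]$ such that
$\Phi(B)=B^\phi$ for regular $B$ and
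\[
\Phi(\iota_{ij}(g)A)=\iota_{ij}(g^\phi)\Phi(A)\qquad(g\in F,\ A\in\M_{ij}).
\]
\end{lem}

\begin{proof}
On $\M_{ij}$ put $\Phi(A)=\iota_{ij}(1/q^\phi)(qA)^\phi\in\E(W)((z_i))((z_j))$.
As for $\pi_z$, taking common denominators shows that this is well defined and
linear, and has the stated properties. We must check that the two definitions
agree on $\M_{12}\cap\M_{21}$. For $A\in\M_{ij}$ and $w\in W$, the exponents of
$x_j$ and $x$ in $Aw=\iota_{ij}(1/q)\,(qAw)$ are bounded below. So an element
of the intersection is regular, and both definitions give $A^\phi$.
\end{proof}

\begin{lem}\label{triple}
Let $a,b,\theta$ belong to a nonlocal vertex subalgebra $V$ of $\E(W)$.
Let $0\neq f\in\C[[x_1,x_2]]$ and $u=f(x_1,x)f(x_2,x)$. Suppose that
$f(x_2,x)b(x_2)\theta(x)$ and $f(x_1,x_2)\,u\,a(x_1)b(x_2)\theta(x)$ are
regular. Then
\begin{align*}
\Phi\big(u\,b(x_2)\theta(x)\big)&=u^\phi\,\YE(b,z_2)\theta,\\
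\Phi\big(u\,a(x_1)b(x_2)\theta(x)\big)&=u^\phi\,\YE(a,z_1)\YE(b,z_2)\theta,\\
\Phi\big(u\,a(x_2)b(x_1)\theta(x)\big)&=u^\phi\,\YE(a,z_2)\YE(b,z_1)\theta.
\end{align*}
The three arguments of $\Phi$ are regular, in $\M_{12}$, and in $\M_{21}$,
respectively.
\end{lem}

\begin{proof}
The last assertion is immediate from the hypotheses. The first formula is the
definition of $\YE$, and the third is the second with the indices exchanged.

For the second, put $Q=f(x_1,x_2)u$ and $B=Q\,a(x_1)b(x_2)\theta(x)$. We obtain
$B$ from the regular series $f(x_2,x)b(x_2)\theta(x)$ by applying the linear map
$a(x_1):W\to W((x_1))$ and multiplying by a scalar series. Substitution in
$x_2$ respects both operations, so
\[
B|_{x_2=\phi(x,z_2)}=Q|_{x_2=\phi(x,z_2)}\;a(x_1)\YE(b,z_2)\theta .
\]
Since $\YE(b,z_2)\theta\in V((z_2))$, the coefficient of each power of $z_2$ on
the right is a finite $\C((x_1,x))$-linear combination of products $a(x_1)v(x)$
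with $v\in V$. Applying $\pi_{z_1}$ to every coefficient gives
$B^\phi=Q^\phi\,\YE(a,z_1)\YE(b,z_2)\theta$. Now divide by $f(x_1,x_2)^\phi$
in $\E(W)((z_1))((z_2))$.
\end{proof}

We can now prove the generalized commutator formula.

\begin{thm}\label{main}
Let $V$ be a nonlocal vertex subalgebra of $\E(W)$. Take finitely many elements
$\al_i,\be_i,\mu_j,\nu_j,\gamma_{k,n}\in V$ and $g_i,h_j\in F$, and distinct
numbers $c_0=1,c_1,\dots,c_N\in\C^\times$. If
\begin{multline}\label{hyp}
\sum_i\iota_{12}(g_i)\al_i(x_1)\be_i(x_2)
-\sum_j\iota_{21}(h_j)\mu_j(x_2)\nu_j(x_1)\\
=\sum_{k=0}^N\sum_{n=0}^t\gamma_{k,n}(x_2)\frac1{n!}
\big(p(x_2)\partial_{x_2}\big)^n p(x_1)x_1^{-1}\delta\Big(\frac{c_kx_2}{x_1}\Big)
\end{multline}
on $W$, then on $V$ we have
\begin{multline}\label{concl}
\sum_i\iota_{12}(g_i^\phi)\YE(\al_i,z_1)\YE(\be_i,z_2)
-\sum_j\iota_{21}(h_j^\phi)\YE(\mu_j,z_2)\YE(\nu_j,z_1)\\
=\sum_{n=0}^t\YE(\gamma_{0,n},z_2)\frac1{n!}\partial_{z_2}^n
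z_1^{-1}\delta\Big(\frac{z_2}{z_1}\Big).
\end{multline}
\end{thm}

\begin{proof}
Fix $\theta\in V$. Since $V$ is quasi-compatible, a finite product of nonzero
power series gives one $f$ that satisfies the hypotheses of Lemma \ref{triple}
for all $a,b$ among the given elements of $V$.

Write the right side of \eqref{hyp} as
$\sum_{k,n}(\iota_{12}d_{c_k,n}-\iota_{21}d_{c_k,n})\gamma_{k,n}(x_2)$ by
\eqref{delta-x}, and multiply \eqref{hyp} on the right by $u\,\theta(x)$.
Every term now lies in $\M_{12}$ or $\M_{21}$. Apply $\Phi$. By Lemmas
\ref{glue} and \ref{triple} and by \eqref{delta-z}, the result is \eqref{concl}
applied to $\theta$ and multiplied by $u^\phi$.

Both sides of \eqref{concl} send $\theta$ into the $K((z_1,z_2))$-module
\[
\E(W)((z_1))((z_2))+\E(W)((z_2))((z_1)).
\]
The factor $u^\phi=f(\phi(x,z_1),x)f(\phi(x,z_2),x)$ is a product of nonzero
elements of $K[[z_1]]$ and $K[[z_2]]$. It is therefore a unit of
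$K((z_1,z_2))$ and can be cancelled.
\end{proof}

\begin{rem}
This is \cite[Theorem 2.19]{JKLT}, with the variables of the conclusion renamed
$z_1,z_2$. The sum over $k$ is printed there as starting from $1$, but the
proof there shows that it starts from $0$. The coefficients of $g_i^\phi$ and
$h_j^\phi$ act through the $K$-vector space structure of $\E(W)$.
\end{rem}

\subsection{Weak quantum vertex algebras}

The next two results are used only in Theorems \ref{wqva} and \ref{equiv}.
\begin{itemize}
\item[(A)] \cite[Section 4]{Li2} A quasi-compatible subset $U$ of $\E(W)$ lies
in a smallest nonlocal vertex subalgebra $\la U\ra_\phi$ of $\E(W)$. The triple
$(\la U\ra_\phi,\YE,1_W)$ is a nonlocal vertex algebra, and $Y_W(a,x)=a(x)$
makes $W$ a $\phi$-coordinated quasi module for it.
\item[(B)] \cite[Proposition 2.6]{LTW} Let a nonlocal vertex algebra $V$ be
generated by a subspace $U$. Suppose that for all $a,b\in U$ there are $k\ge0$
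and finitely many $u_i,v_i\in U$, $g_i\in\C((z))$ with
\[
(z_1-z_2)^kY(a,z_1)Y(b,z_2)=(z_1-z_2)^k\sum_i g_i(z_2-z_1)Y(u_i,z_2)Y(v_i,z_1).
\]
Then $V$ is a weak quantum vertex algebra.
\end{itemize}

Suppose that $\Psi\in\C[x_1^{\pm1},x_2^{\pm1}]$ satisfies
$\Psi^\phi=\psi(z_1-z_2)$, where $\psi\in\C[[z]]$ and $\psi'(0)=1$. A subset
$U$ of $\E(W)$ is \emph{quasi $(\phi,S)$-local} if all $a,b\in U$ satisfy a
relation
\begin{equation}\label{Sloc}
q\,a(x_1)b(x_2)=q\sum_i\iota_{21}(f_i(\Psi))\,u_i(x_2)v_i(x_1)
\end{equation}
with $0\ne q\in\C[x_1,x_2]$ and finitely many $u_i,v_i\in U$, $f_i\in\C(z)$.

\begin{thm}\label{wqva}
A quasi $(\phi,S)$-local subset $U$ is quasi-compatible, and $\la U\ra_\phi$ is
a weak quantum vertex algebra.
\end{thm}

\begin{proof}
Enlarge $q$ so that every $qf_i(\Psi)$ is a polynomial. Consider
$a_1(x_1)\cdots a_n(x_n)w$ with $a_i\in U$ and $w\in W$, and fix $j$. After
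multiplication by nonzero polynomials in the pairs $(x_j,x_l)$, $l>j$, which do
not depend on $w$, relation \eqref{Sloc} moves the operator with variable $x_j$
to the far right. The exponents of $x_j$ are then bounded below. The product of
these polynomials over all $j$ makes $a_1(x_1)\cdots a_n(x_n)$ regular, so $U$
is quasi-compatible.

Now use (A) and apply Theorem \ref{main} to \eqref{Sloc}. By Lemma
\ref{scalar}, $q^\phi$ is $(z_1-z_2)^k$ times a unit. Cancelling the unit gives
the relation in (B) with $g_i(z)=f_i(\psi(-z))$, so (B) applies to the span
of $U$.
\end{proof}

\section{Equivariant $\phi$-coordinated quasi modules}

In this section we add a group action to the construction (A). We first recall
the definitions from \cite{Li2,JKLT}.

Let $V$ be a nonlocal vertex algebra. A \emph{$\phi$-coordinated quasi
$V$-module} is a space $W$ with a linear map $Y_W(\cdot,x):V\to\E(W)$ such that
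$Y_W(\vac,x)=1_W$, all pairs in the image are quasi-compatible, and
\begin{equation}\label{module}
Y_W(Y(u,z)v,x)=\YE(Y_W(u,x),z)Y_W(v,x)\qquad(u,v\in V).
\end{equation}
Let $\chi,\chi_\phi$ be linear characters of a group $G$. A representation $R$
of $G$ on $V$ makes $V$ a \emph{$(G,\chi)$-module nonlocal vertex algebra} if it
fixes $\vac$ and $R(g)Y(u,z)v=Y(R(g)u,\chi(g)z)R(g)v$. The module $W$ is then
\emph{$(G,\chi_\phi)$-equivariant} if
\[
Y_W(R(g)v,x)=Y_W(v,\chi_\phi(g)^{-1}x)
\]
and each $Y_W(u,x_1)Y_W(v,x_2)$ is made regular by a factor $f(x_1/x_2)$, where
$f$ is a monic polynomial with all its roots in $\chi_\phi(G)$.

Now let $G$ be a subgroup of $\C^\times$, and suppose that
$p(gx)=g^{r+1}p(x)$ for all $g\in G$, with $r\in\Z$ fixed. Set
$\chi_\phi(g)=g$, $\chi(g)=g^{-r}$ and $(R_ga)(x)=a(g^{-1}x)$. Then
$R_gDR_g^{-1}=\chi(g)D$, so $\phi(g^{-1}x,z)=g^{-1}\phi(x,\chi(g)z)$.
Replacing $x$ by $g^{-1}x$ in the definition of $\YE$ therefore gives
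\begin{equation}\label{cov}
R_g\big(\YE(a,z)b\big)=\YE(R_ga,\chi(g)z)R_gb
\end{equation}
for every quasi-compatible pair $(a,b)$. We speak of
\emph{$G$-quasi compatibility} when the factors in \eqref{qc} can be taken of
the form $f(x_i/x_j)$, with $f$ a monic polynomial whose roots lie in $G$.

\begin{thm}\label{equiv}
If $U\subset\E(W)$ is $G$-stable and $G$-quasi compatible, then
$\la U\ra_\phi$ is a $(G,\chi)$-module nonlocal vertex algebra under
$g\mapsto R_g$, and $W$ is a $(G,\chi_\phi)$-equivariant $\phi$-coordinated
quasi module for it.
\end{thm}

\begin{proof}
The space $\la U\ra_\phi$ is spanned by iterated products of elements of
$U\cup\{1_W\}$, so it is $G$-stable by \eqref{cov}. In view of (A) and
\eqref{cov}, it remains to show that every sequence $c_1,\dots,c_m$ of iterated
products is $G$-quasi compatible. We use induction on the total number of
product operations (cf.\ \cite[Proposition 4.9]{Li2}). If there are none, this
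follows from the hypothesis.

Let $c_j=a_n^\phi b$. By induction, one polynomial $f$ serves for the pair
$(a,b)$ and for the sequence in which $c_j$ is replaced by $a,b$. Give $a$ and
$b$ the variables $y$ and $x_j$, and write the product of all the factors for
this longer sequence as $f(y/x_j)\Pi(y)$. Substituting $y=\phi(x_j,z)$ shows
that
\[
f\big(\phi(x_j,z)/x_j\big)\Pi(\phi(x_j,z))\cdot
c_1(x_1)\cdots\big(\YE(a,z)b\big)(x_j)\cdots c_m(x_m)
\]
has regular coefficients as a series in $z$. The lowest coefficient of the
scalar factor is $\Pi(x_j)$ times a nonzero element of $\C((x_j))$. By
induction on the exponent of $z$, each coefficient of the operator factor is
made regular by a power of $\Pi(x_j)$. Since $\Pi(x_j)$ is a product of factors
$f(x_i/x_l)$ with $i<l$, the claim follows.
\end{proof}

\section{Modules for lattice vertex algebras}

In this section we prove the lattice theorem of \cite{JKLT} directly. Besides
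the definitions, we need only \eqref{P} and \eqref{cov} from the earlier
sections.

\subsection{Generating functions in $V_L$}

Let $L$ be a nondegenerate even lattice, let $\h=\C\otimes_\Z L$, and let
$\epsilon$ be a normalized $2$-cocycle on $L$ with commutator
$(-1)^{\la\al,\be\ra}$. The twisted group algebra $\C_\epsilon[L]$ has basis
$\{e_\al\}$, with $e_\al e_\be=\epsilon(\al,\be)e_{\al+\be}$. The lattice vertex
algebra $V_L=S(\widehat\h^-)\otimes\C_\epsilon[L]$ is generated by the vectors
$h=h(-1)\vac$ and $e_\al$, whose $L(0)$-weights are $1$ and $\la\al,\al\ra/2$
(see \cite{FLM}).

For a sequence $\ba=(\al_1,\dots,\al_n)$ in $L$ and variables
$y=(y_1,\dots,y_n)$, put
\[
v_\ba(y)=\exp\Big(\sum_i\sum_{m\ge1}\frac{\al_i(-m)}m\,y_i^m\Big)
e_{\al_1}\cdots e_{\al_n}\in V_L[[y]].
\]
The coefficients of these series span $V_L$. Indeed, their span contains $\vac$
and is stable under the coefficients of
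$\exp(\sum_{m\geq 1}\al(-m)z^m/m)e_\al$ for all $\al$. It is thus stable under
$e_{\pm\al}$ and, on taking logarithms, under every $\al(-m)$.

By the definition of $Y$ and Taylor's formula, $Y(v_\ba(y),z)$ is the normally
ordered product of the operators $Y(e_{\al_i},z+y_i)$. Let $\bb=(\be_j)$ be a
second sequence, and write $\ba\bb$ for the concatenation. Commuting
annihilation operators past creation operators gives the standard formula
\begin{equation}\label{latprod}
Y(v_\ba(y),z)v_\bb(y')
=\prod_{i,j}(z+y_i-y_j')^{\la\al_i,\be_j\ra}\,v_{\ba\bb}(z+y,y'),
\end{equation}
where both sides are power series in $y,y'$.

\subsection{The modules $V_T$}

We use the following data from \cite{Lep} and \cite[Section 4.2]{JKLT}.
Let $\mu$ be an isometry of $L$ with $\mu^N=1$. Put $\xi=e^{2\pi i/N}$ and
$h_{(n)}=\sum_{k\in\Z_N}\xi^{-nk}\mu^kh$, and assume that
$\la\al_{(0)},\al\ra\in2\Z$ for all $\al\in L$. Fix a lift
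$e_\al\mapsto\eta(\al)e_{\mu\al}$ of $\mu$ to an automorphism of
$\C_\epsilon[L]$ of period $N$, and let $\widehat\mu$ be the resulting
automorphism of $V_L$. The cocycle
\[
\epsilon_\mu(\al,\be)=\epsilon(\al,\be)
\prod_{0\ne k\in\Z_N}(1-\xi^k)^{-\la\al,\mu^k\be\ra}
\]
defines an algebra $\C_{\epsilon_\mu}[L]$ with basis $\{e_\al^\mu\}$. The
corresponding lift of $\mu$ to this algebra is
$e^\mu_\al\mapsto\eta(\al)e^\mu_{\mu\al}$.

Let $T$ be a $\C_{\epsilon_\mu}[L]$-module graded by
$L_{(0)}=\{\al_{(0)}\mid\al\in L\}$, such that
\begin{equation}\label{T}
e_\al^\mu w\in T_{(\al+\be)_{(0)}},\qquad
\eta(\al)e^\mu_{\mu\al}w=\xi^{-\la\al_{(0)},\be\ra-\la\al_{(0)},\al\ra/2}e_\al^\mu w
\end{equation}
for $\al,\be\in L$ and $w\in T_{\be_{(0)}}$. Put
$V_T=S(\widehat\h^\mu_-)\otimes T$. The first factor is the Fock space of the
operators $h^\mu(n)=h_{(n)}(n)$, $n\neq0$, with
\[
[h^\mu(m),\tilde h^\mu(n)]=m\delta_{m+n,0}\la h_{(m)},\tilde h\ra .
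\]
On $S(\widehat\h^\mu_-)\otimes T_\gamma$, the operator $h^\mu(0)$ acts as
$\la h,\gamma\ra$ and $x^{\al_{(0)}}$ acts as $x^{\la\al,\gamma\ra}$.
Note that $(\mu h)^\mu(n)=\xi^nh^\mu(n)$.

Assume that $p(\xi x)=\xi^{r+1}p(x)$. For $k\in\Z_N$ put $\chi_\phi(k)=\xi^k$,
$\chi(k)=\xi^{-rk}$ and $R(k)=\widehat\mu^k\xi^{-rkL(0)}$. Then $V_L$ is a
$(\Z_N,\chi)$-module vertex algebra. Set
\[
E_\pm(\al,x)=\exp\Big(-\sum_{\pm n>0}\frac{\al^\mu(n)}{n}x^{-n}\Big),\qquad
s_\al(x)=p(x)^{\la\al,\al\ra/2}x^{\la\al_{(0)}-\al,\al\ra/2}.
\]
The operators prescribed for the generators of $V_L$ are
\begin{align*}
Y_T^0(h,x)&=p(x)\sum_{n\in\Z}h^\mu(n)x^{-n-1},\\
Y_T^0(e_\al,x)&=s_\al(x)E_-(\al,x)E_+(\al,x)e_\al^\mu x^{\al_{(0)}}.
\end{align*}

We now extend $Y_T^0$ to all of $V_L$. With $P$ as in \eqref{P}, the series
\[
P_0(z_1,z_2)=\frac{P(z_1,z_2)}{p(x)},\qquad
P_k(z_1,z_2)=\frac{\phi(x,z_1)-\xi^k\phi(x,z_2)}{(1-\xi^k)x}\quad(0\ne k\in\Z_N)
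\]
lie in $K[[z_1,z_2]]$ and have constant term $1$. Write
$\log P_k=\sum_{l,m\ge0}c_{klm}z_1^lz_2^m$, so that $c_{klm}\in K$ and
$c_{k00}=0$. Let $t_0\in L$, and let $t_1,t_2,\dots$ be vectors of $\h$ whose
coordinates are independent indeterminates. Put
\[
\Delta=\frac12\sum_{k\in\Z_N}\sum_{l,m\ge0}c_{klm}\la t_l,\mu^kt_m\ra
\]
and define
\begin{equation}\label{YT}
Y_T\Big(\exp\Big(\sum_{m\ge1}\frac{t_m(-m)}m\Big)e_{t_0},x\Big)
=e^{\Delta}\,\nord\exp\Big(\sum_{m\ge1}\frac{D^{m-1}Y_T^0(t_m,x)}{m!}\Big)
Y_T^0(e_{t_0},x)\nord .
\end{equation}
Normal ordering places $h^\mu(n)$ on the left for $n<0$ and on the right for
$n\ge0$. As $t_0$ varies, the coefficients of the argument on the left form a
basis of $V_L$. Hence \eqref{YT} defines a linear map
$Y_T(\cdot,x):V_L\to\E(V_T)$. It agrees with $Y_T^0$ on each $e_\al$, and in
particular $Y_T(\vac,x)=1$. It also agrees with $Y_T^0$ on $\h$, because
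$\Delta$ has no linear terms when $t_0=0$.

To evaluate $Y_T$ on $v_\ba(y)$, we introduce the regular series
\[
\Omega_\ba(x_1,\dots,x_n)=\prod_iE_-(\al_i,x_i)\prod_iE_+(\al_i,x_i)\;
e^\mu_{\al_1}\cdots e^\mu_{\al_n}\prod_ix_i^{(\al_i)_{(0)}}
\]
and the scalars
\begin{align*}
\Lambda_{\al,\be}(x_1,x_2)&=\prod_{k\in\Z_N}(x_1-\xi^kx_2)^{\la\al,\mu^k\be\ra},\\
\sigma_\ba(x;y)&=\prod_is_{\al_i}(\phi(x,y_i))\prod_{i<j}
\frac{\Lambda_{\al_i,\al_j}(\phi(x,y_i),\phi(x,y_j))}{(y_i-y_j)^{\la\al_i,\al_j\ra}}.
\end{align*}
By \eqref{P}, $\sigma_\ba(x;y)$ is a unit of $K[[y]]$. We abbreviate
$(\phi(x,y_1),\dots,\phi(x,y_n))$ to $\phi(x,y)$.

\begin{lem}\label{coh}
We have $Y_T(v_\ba(y),x)=\sigma_\ba(x;y)\,\Omega_\ba(\phi(x,y))$.
\end{lem}

\begin{proof}
In \eqref{YT} put $t_m=\sum_iy_i^m\al_i$ for $m\ge0$. This is allowed because
$t_m$ is homogeneous of degree $m$ in $y$. Write
$e_{\al_1}\cdots e_{\al_n}=c\,e_{t_0}$, so that the left side of \eqref{YT}
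becomes $c^{-1}Y_T(v_\ba(y),x)$. With
$\kappa=\prod_{i<j}\prod_{k\ne0}(1-\xi^k)^{\la\al_i,\mu^k\al_j\ra}$, the
definitions give
\[
e^\mu_{\al_1}\cdots e^\mu_{\al_n}=c\,\kappa^{-1}e^\mu_{t_0},\qquad
\sigma_\ba(x;0)=\kappa\,s_{t_0}(x).
\]
Expanding by Taylor's formula,
\[
\phi(x,z)^{l}=e^{zD}x^{l},\qquad
\log\frac{\phi(x,z)}x=\sum_{m\ge1}\frac{z^m}{m!}D^{m-1}\frac{p(x)}x,
\]
we find that the normally ordered factor in \eqref{YT} is
$c^{-1}\sigma_\ba(x;0)\Omega_\ba(\phi(x,y))$. Finally,
\[
\Delta=\frac12\sum_{i,j}\sum_{k\in\Z_N}\la\al_i,\mu^k\al_j\ra\log P_k(y_i,y_j).
\]
The terms $(i,j)$ and $(j,i)$ are equal, since $P_k(z_1,z_2)=P_{-k}(z_2,z_1)$.
The term $(i,i)$ is $\log\big(s_{\al_i}(\phi(x,y_i))/s_{\al_i}(x)\big)$, since
$P_0(z,z)=p(\phi(x,z))/p(x)$ and $P_k(z,z)=\phi(x,z)/x$ for $k\ne0$. Hence
$e^\Delta=\sigma_\ba(x;y)/\sigma_\ba(x;0)$, which proves the lemma.
\end{proof}

\begin{thm}
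The map $Y_T$ is the unique $(\Z_N,\chi_\phi)$-equivariant $\phi$-coordinated
quasi $V_L$-module structure on $V_T$ that extends $Y_T^0$. If $T$ is
irreducible as a graded module, then $V_T$ is irreducible.
\end{thm}

\begin{proof}
\emph{Module axiom.} The Heisenberg relations show that moving
$E_+(\al,x_1)x_1^{\al_{(0)}}$ to the right of $E_-(\be,x_2)e^\mu_\be$ produces
the factor $\iota_{12}\Lambda_{\al,\be}(x_1,x_2)$. So, by Lemma \ref{coh},
\begin{multline*}
Y_T(v_\ba(y),x_1)Y_T(v_\bb(y'),x)=\sigma_\ba(x_1;y)\sigma_\bb(x;y')\\
\times\prod_{i,j}\Lambda_{\al_i,\be_j}\big(\phi(x_1,y_i),\phi(x,y'_j)\big)\;
\Omega_{\ba\bb}\big(\phi(x_1,y),\phi(x,y')\big).
\end{multline*}
As power series in $y,y'$, the factors $\Lambda$ have coefficients in
$\C((x_1,x))[(x_1^N-x^N)^{-1}]$, expanded in $\C((x_1))((x))$. All the other
factors have regular coefficients. Hence every product $Y_T(u,x_1)Y_T(v,x)$ is
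made regular by a power of $(x_1/x)^N-1$.

Apply $\pi_z$ to each coefficient. This replaces $\phi(x_1,y_i)$ by
$\phi(x,z+y_i)$. By the definition of $\sigma_{\ba\bb}$, the result is
\[
\prod_{i,j}(z+y_i-y'_j)^{\la\al_i,\be_j\ra}\,\sigma_{\ba\bb}(x;z+y,y')\,
\Omega_{\ba\bb}\big(\phi(x,z+y),\phi(x,y')\big).
\]
By Lemma \ref{coh} and \eqref{latprod}, this equals
$Y_T(Y(v_\ba(y),z)v_\bb(y'),x)$. Thus \eqref{module} holds. Uniqueness follows
because \eqref{module} determines a module structure from its values on
generators.

\emph{Equivariance.} By \eqref{module} and \eqref{cov}, the vectors $v$ with
$Y_T(R(1)v,x)=Y_T(v,\xi^{-1}x)$ form a vertex subalgebra. It contains $\h$,
since $Y_T^0(h,\xi^{-1}x)=\xi^{-r}Y_T^0(\mu h,x)$. Next,
\[
E_\pm(\al,\xi^{-1}x)=E_\pm(\mu\al,x),\qquad
s_\al(\xi^{-1}x)=\xi^{-r\la\al,\al\ra/2-\la\al_{(0)},\al\ra/2}s_{\mu\al}(x).
\]
Together with \eqref{T}, these give
$Y_T^0(e_\al,\xi^{-1}x)=\xi^{-r\la\al,\al\ra/2}\eta(\al)Y_T^0(e_{\mu\al},x)$.
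So the subalgebra contains every $e_\al$ and equals $V_L$.

\emph{Irreducibility.} A submodule is stable under all $h^\mu(n)$, since $p(x)$
is invertible in $K$. The Fock space is irreducible and has only scalar
endomorphisms, so the submodule equals $S(\widehat\h^\mu_-)\otimes T'$ for a
subspace $T'$ of $T$. The operators $h^\mu(0)$ separate the homogeneous
components of $T$, so $T'$ is graded. For $w\in T'_\gamma$ we have
\[
Y_T(e_\al,x)(1\otimes w)
=s_\al(x)x^{\la\al,\gamma\ra}E_-(\al,x)1\otimes e^\mu_\al w,
\]
whence $e_\al^\mu w\in T'$. Thus $T'$ is a graded submodule of $T$, and it is
$0$ or $T$ when $T$ is irreducible.
\end{proof}

\end{document}
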